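\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\HS}{\mathcal{HS}}
\newcommand{\B}{\mathcal{B}_1^v}
\newcommand{\mv}{M^1_v}
\newcommand{\mvs}{(M^1_v)^*}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title[Operator windows of modulation spaces]
{A short proof of the characterization of operator windows of modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Zhao determined the bounded operators $S$ on $L^2(\rd)$ which, used as
the window of the short-time Fourier transform, give equivalent norms on all
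modulation spaces with $v$-moderate weights. We give a short, self-contained
proof of their theorem, with the same explicit constants. The upper and lower
bounds both come from the scalar Moyal identity, applied twice with the roles
of the Gaussian and of the vectors $S^*u$ exchanged.
\end{abstract}

\maketitle

\section{Introduction}

The modulation spaces of Feichtinger \cite{Fei} measure how a distribution is
spread over the time-frequency plane. For $z=(x,\xi)\in\rdd$, let
$\pi(z)\varphi(t)=e^{2\pi i t\cdot\xi}\varphi(t-x)$. The short-time Fourier
transform (STFT) of $f$ with window $\varphi$ is
\[
V_\varphi f(z)=\lan f,\pi(z)\varphi\ran ,
\]
and the norm of the modulation space $M^{p,q}_m$ is
$\|V_{g_0}f\|_{L^{p,q}_m}$, where $g_0(t)=2^{d/4}e^{-\pi|t|^2}$. Here $m$ lies
in the class $\mathcal{M}_v$ of weights that are moderate with respect to a
submultiplicative weight $v$; the definitions are given in Subsection 2.2.
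It is classical that $g_0$ may be replaced by any nonzero $\varphi\in\mv$
\cite[Chapter 11]{Gro}.

Skrettingland \cite{Skr} allowed the window to be an operator $S$ on
$L^2(\rd)$. He introduced the $L^2$-valued transform
\[
\V_Sf(z)=S\pi(z)^*f
\]
and found the following sufficient condition \cite[Theorem 5.1]{Skr}.

\medskip
\noindent\textbf{Theorem A.} If $S\neq0$ and $S^*$ is a nuclear operator from
$L^2$ into $\mv$, then $\|\V_Sf\|_{L^{p,q}_m(\rdd;L^2)}$ is an equivalent norm
on $M^{p,q}_m$ for all $1\le p,q\le\infty$ and $m\in\mathcal{M}_v$.
\medskip

Guo and Zhao then showed that a window has this property exactly when it passes
a single test on the Gaussian. Put
\[
K_S(z)=\|S\pi(z)^*g_0\|_{L^2},\qquad
\B=\{S\in\mathcal{L}(L^2): K_S\in L^1_v(\rdd)\},
\]
so that $\|K_S\|_{L^1_v}=\|\V_Sg_0\|_{L^1_v(\rdd;L^2)}$. Their main theorem
\cite[Theorem 1.2]{GZ}, which we reprove in this note, reads as follows.

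\begin{theorem}\label{thm-main}
Let $v$ be a submultiplicative weight on $\rdd$, let $S$ be a nonzero bounded
operator on $L^2(\rd)$, and let $\{e_n\}_{n\ge1}$ be an orthonormal basis of
$L^2(\rd)$. Then the conditions below are equivalent, where \textup{(1)},
\textup{(2)} and \textup{(4)} are required for all $1\le p,q\le\infty$,
$m\in\mathcal{M}_v$ and $f\in M^{p,q}_m$:
\begin{enumerate}
\item $\|\V_Sf\|_{L^{p,q}_m(\rdd;L^2)}\sim_{S,m,v}\|f\|_{M^{p,q}_m}$;
\item $\|\V_Sf\|_{L^{p,q}_m(\rdd;L^2)}\lesssim_{S,m,v}\|f\|_{M^{p,q}_m}$;
\item $S\in\B$;
\item $\|(V_{S^*e_n}f)_n\|_{L^{p,q}_m(\rdd;l^2)}\sim_{S,m,v}\|f\|_{M^{p,q}_m}$.
\end{enumerate}
When they hold, $S$ is a Hilbert--Schmidt operator and
\begin{equation}\label{eq-main}
\frac{\|S\|_{\HS}^2}{C_v^m\|K_S\|_{L^1_v}}\,\|f\|_{M^{p,q}_m}
\le\|\V_Sf\|_{L^{p,q}_m(\rdd;L^2)}
\le C_v^m\|K_S\|_{L^1_v}\,\|f\|_{M^{p,q}_m}.
\end{equation}
\end{theorem}

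For $S\in\B$, the transform $\V_Sf$ is defined on every $M^{p,q}_m$ by duality;
see \eqref{eq-ext}. To deduce (3) from any of the other conditions we use only
$f=g_0$, for which no extension is needed.

We know of two earlier approaches. In \cite{GZ}, the upper bound is obtained
from the scalar change-of-window inequality by randomization and Khinchin's
inequality. The lower bound follows the scheme of \cite{Skr}. One constructs a
synthesis operator $\V_S^*$ and proves that it is bounded. One then obtains
$\V_S^*\V_S=\|S\|_{\HS}^2I$ on $L^2$ from a trace formula for convolutions of
operators, and extends this identity to distributions by weak$^*$
approximation. D\"orfler, Luef, McNulty and Skrettingland \cite{DLMS} later
classified the windows, for weights of polynomial growth and in terms of the
STFT of $S$ against itself. Their result is a corollary of a coorbit theory for
operators, built on an operator-valued twisted convolution.

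The proof given here needs none of these constructions. It uses one scalar
identity,
\[
\|\psi\|_{L^2}^2\lan f,\varphi\ran
=\int_{\rdd}V_\psi f(w)\,\overline{V_\psi\varphi(w)}\,dw .
\]
The choice $(\psi,\varphi)=(g_0,S^*u)$, followed by a supremum over unit
vectors $u$, gives the upper bound. The opposite choice
$(\psi,\varphi)=(S^*e_n,g_0)$, followed by a sum over $n$, gives the lower
bound. The Hilbert--Schmidt norm appears simply as $\sum_n\|S^*e_n\|_{L^2}^2$.

\begin{remark}
The scalar identity is a weak form of the classical inversion formula, and its
use for changing windows is standard \cite[Section 11.3]{Gro}. We include a
proof, so that only Moyal's identity in $L^2$ is quoted. The test on $g_0$, the
extension of $S$ by duality and the expansion in the windows $S^*e_n$ are taken
from \cite{GZ,Skr}. Of the two pointwise estimates in Proposition \ref{pp-point},
the first is \cite[Proposition 3.3]{GZ} with the implicit constant replaced by
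$1$. The second is implicit in the reconstruction formulas
\cite[Lemma 5.4]{Skr} and \cite[Proposition 3.6]{GZ}. Our contribution is the
direct derivation of both from the scalar identity.
\end{remark}

Section 2 fixes the definitions, and Section 3 contains the proof of Theorem
\ref{thm-main} and a consequence for Cohen's class. All integrals are over
$\rdd$. The notation $X\lesssim_{S,m,v}Y$ means $X\le CY$ with $C$ allowed to
depend on $S,m,v$, and $X\sim_{S,m,v}Y$ means that this holds in both
directions.

\section{Preliminaries}

\subsection{Time-frequency tools}
The operators $\pi(z)$ are unitary on $L^2=L^2(\rd)$ and strongly continuous in
$z$. Up to scalar factors of modulus one, $\pi(z)\pi(w)$ equals $\pi(z+w)$ and
$\pi(z)^*$ equals $\pi(-z)$. Hence, for $\varphi,\psi\in L^2$,
\begin{equation}\label{eq-cov}
|V_\psi(\pi(w)\varphi)(z)|=|V_\psi\varphi(z-w)|=|V_\varphi\psi(w-z)|.
\end{equation}
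The following consequence of Plancherel's theorem is Moyal's identity.

\begin{lemma}[{\cite[Theorem 3.2.1]{Gro}}]\label{lm-Moyal}
If $h,\varphi,\psi\in L^2$, then $V_\psi h,V_\psi\varphi\in L^2(\rdd)$ and
\[
\int V_\psi h(z)\,\overline{V_\psi\varphi(z)}\,dz
=\|\psi\|_{L^2}^2\lan h,\varphi\ran .
\]
\end{lemma}

\subsection{Function spaces}
As in \cite{GZ,Skr}, a submultiplicative weight $v$ is taken to be positive,
continuous and even, with $v(z+w)\le v(z)v(w)$. Then
$1\le v(z)\le A^{1+|z|}$, where $A=\max_{|w|\le1}v(w)$. A positive measurable
function $m$ belongs to $\mathcal{M}_v$ if, for some constant $C_v^m$,
\[
m(z+w)\le C_v^m\,v(w)\,m(z)\qquad(z,w\in\rdd).
\]
In particular $v\in\mathcal{M}_v$. For $1\le p,q\le\infty$ we set
\[
\|H\|_{L^{p,q}_m}=\big\|\,\|H(x,\xi)m(x,\xi)\|_{L^p(dx)}\big\|_{L^q(d\xi)},
\]
and write $L^1_v=L^{1,1}_v$. For a function $\Psi$ with values in $L^2$ or
$l^2$, this norm is applied to $z\mapsto\|\Psi(z)\|$. We need the weighted
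Young inequality in the following form.

\begin{lemma}\label{lm-Young}
For measurable $k,H\ge0$ on $\rdd$ and $m\in\mathcal{M}_v$,
\[
\Big\|\int k(w)H(\cdot+w)\,dw\Big\|_{L^{p,q}_m}
\le C_v^m\|k\|_{L^1_v}\|H\|_{L^{p,q}_m}.
\]
\end{lemma}

\begin{proof}
Since $m(z)\le C_v^m v(w)m(z+w)$, we have
$\|H(\cdot+w)\|_{L^{p,q}_m}\le C_v^m v(w)\|H\|_{L^{p,q}_m}$. Now apply
Minkowski's integral inequality.
\end{proof}

The space of test functions is
\[
\mv=\{\varphi\in L^2:\ \|\varphi\|_{\mv}:=\|V_{g_0}\varphi\|_{L^1_v}<\infty\}.
\]
It contains $g_0$, because $|V_{g_0}g_0(z)|=e^{-\pi|z|^2/2}$. By
\eqref{eq-cov}, $\pi(z)$ acts on it with norm at most $v(z)$.

Let $\mvs$ be the space of bounded conjugate-linear functionals
$\varphi\mapsto\lan f,\varphi\ran$ on $\mv$. It contains $L^2$, since Lemma
\ref{lm-Moyal} and the bound $|V_{g_0}\varphi|\le\|\varphi\|_{L^2}$ give
$\|\varphi\|_{L^2}\le\|\varphi\|_{\mv}$. For $f\in\mvs$ and $\varphi\in\mv$ we
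put
\[
\lan\pi(z)^*f,\varphi\ran=V_\varphi f(z)=\lan f,\pi(z)\varphi\ran .
\]
Finally, $M^{p,q}_m$ consists of the $f\in\mvs$ for which
$\|f\|_{M^{p,q}_m}:=\|V_{g_0}f\|_{L^{p,q}_m}$ is finite.

\section{Characterization of operator windows}

Throughout this section, $S$ is a nonzero bounded operator on $L^2$. Recall
that $\|S\|_{\HS}^2=\sum_n\|S^*e_n\|_{L^2}^2\in(0,\infty]$.

\subsection{The $L^2$ case}
For $f\in L^2$ we have $\lan\V_Sf(z),e_n\ran=V_{S^*e_n}f(z)$, so Parseval's
identity gives
\begin{equation}\label{eq-Parseval}
\|\V_Sf(z)\|_{L^2}^2=\sum_n|V_{S^*e_n}f(z)|^2 .
\end{equation}
Integrating term by term with Lemma \ref{lm-Moyal}, we get
$\|\V_Sf\|_{L^2(\rdd;L^2)}=\|S\|_{\HS}\|f\|_{L^2}$ for $f\ne0$. This is the
content of \cite[Theorem 1.1]{GZ}, and the argument is the one given there.
With $f=g_0$ it yields
\begin{equation}\label{eq-HS}
0<\|S\|_{\HS}^2=\int K_S(z)^2\,dz\le\|S\|_{\mathcal{L}(L^2)}\|K_S\|_{L^1_v}.
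\end{equation}
Thus both constants in \eqref{eq-main} are finite and positive when $S\in\B$.

\subsection{The $M^{p,q}_m$ case}
We first carry Moyal's identity over to $\mvs$.

\begin{lemma}\label{lm-scalar}
Let $f\in\mvs$ and $\varphi,\psi\in\mv$, with $\varphi=g_0$ or $\psi=g_0$.
Then
\[
\|\psi\|_{L^2}^2\lan f,\varphi\ran
=\int V_\psi f(z)\,\overline{V_\psi\varphi(z)}\,dz ,
\]
and the integral converges absolutely.
\end{lemma}

\begin{proof}
The map $h\mapsto\overline{V_{g_0}h}$ is a conjugate-linear isometry of $\mv$
into $L^1_v$. By the Hahn--Banach theorem, there is therefore a measurable $F$
with $|F|\le Cv$ such that
\[
\lan f,h\ran=\int F(w)\lan\pi(w)g_0,h\ran\,dw\qquad(h\in\mv).
\]
Taking $h=\pi(z)\psi$ gives
$V_\psi f(z)=\int F(w)\,V_\psi(\pi(w)g_0)(z)\,dw$. In particular $V_\psi f$ is
measurable. By \eqref{eq-cov} and the inequality $v(w)\le v(w-z)v(z)$,
\[
\iint\big|F(w)\,V_\psi(\pi(w)g_0)(z)\,V_\psi\varphi(z)\big|\,dw\,dz
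\le C\|\psi\|_{\mv}\|V_\psi\varphi\|_{L^1_v}.
\]
The last norm is finite: it equals $\|\varphi\|_{\mv}$ if $\psi=g_0$, and
$\|\psi\|_{\mv}$ if $\varphi=g_0$. So we may integrate in $z$ first, and Lemma
\ref{lm-Moyal} gives
\[
\int V_\psi f\,\overline{V_\psi\varphi}\,dz
=\|\psi\|_{L^2}^2\int F(w)\lan\pi(w)g_0,\varphi\ran\,dw
=\|\psi\|_{L^2}^2\lan f,\varphi\ran .\qedhere
\]
\end{proof}

Now let $S\in\B$. For every $u\in L^2$,
\begin{equation}\label{eq-dom}
|V_{g_0}(S^*u)(w)|=|\lan u,S\pi(w)g_0\ran|\le\|u\|_{L^2}\,K_S(-w).
\end{equation}
Hence $S^*$ is bounded from $L^2$ into $\mv$, and the formula
\begin{equation}\label{eq-ext}
\lan Sf,u\ran=\lan f,S^*u\ran\qquad(f\in\mvs,\ u\in L^2)
\end{equation}
extends $S$ to an operator from $\mvs$ into $L^2$. With this extension we again
have $\lan\V_Sf(z),e_n\ran=V_{S^*e_n}f(z)$. So $\V_Sf$ is measurable and
\eqref{eq-Parseval} holds for all $f\in\mvs$.

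\begin{proposition}\label{pp-point}
For $S\in\B$, $f\in\mvs$ and $z\in\rdd$,
\begin{align}
\|\V_Sf(z)\|_{L^2}&\le\int K_S(-w)\,|V_{g_0}f(z+w)|\,dw,\label{eq-upper}\\
\|S\|_{\HS}^2\,|V_{g_0}f(z)|&\le\int K_S(w)\,\|\V_Sf(z+w)\|_{L^2}\,dw.
\label{eq-lower}
\end{align}
\end{proposition}

\begin{proof}
Replacing $f$ by $\pi(z)^*f$ turns $|V_{g_0}f(w)|$ into $|V_{g_0}f(z+w)|$ and
$\|\V_Sf(w)\|_{L^2}$ into $\|\V_Sf(z+w)\|_{L^2}$. We may thus assume that
$z=0$.

Let $\|u\|_{L^2}=1$. Lemma \ref{lm-scalar} with $(\psi,\varphi)=(g_0,S^*u)$,
together with \eqref{eq-dom}, gives
\[
|\lan Sf,u\ran|=|\lan f,S^*u\ran|\le\int|V_{g_0}f(w)|\,K_S(-w)\,dw .
\]
The supremum over $u$ is \eqref{eq-upper}.

Next apply Lemma \ref{lm-scalar} with $(\psi,\varphi)=(S^*e_n,g_0)$ and sum
over $n$. By the Cauchy--Schwarz inequality in $l^2$, and by
\eqref{eq-Parseval} for $f$ and for $g_0$,
\begin{align*}
\sum_n\|S^*e_n\|_{L^2}^2\,|\lan f,g_0\ran|
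&\le\int\sum_n|V_{S^*e_n}f(w)|\,|V_{S^*e_n}g_0(w)|\,dw\\
&\le\int\|\V_Sf(w)\|_{L^2}\,K_S(w)\,dw .
\end{align*}
This is \eqref{eq-lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Assume (3). Take $L^{p,q}_m$ norms in \eqref{eq-upper} and \eqref{eq-lower},
and use Lemma \ref{lm-Young} and the evenness of $v$. In view of
\eqref{eq-HS}, we obtain \eqref{eq-main}. This gives (1) and (2), and also (4)
by \eqref{eq-Parseval}.

Conversely, take $f=g_0$, $p=q=1$ and $m=v$. By \eqref{eq-Parseval}, the
left-hand side in each of (1), (2) and (4) equals $\|K_S\|_{L^1_v}$, while the
right-hand side is $\|g_0\|_{\mv}<\infty$. So each of these conditions implies
(3).
\end{proof}

\subsection{Positive Cohen's class distributions}
We close with a consequence of Theorem \ref{thm-main}. Let $T\ne0$ be a
positive bounded operator on $L^2$, and suppose that $S=\sqrt T\in\B$. By
\eqref{eq-ext}, $T=S^*S$ extends to a map from $\mvs$ into $\mv$. The
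associated Cohen's class distribution is
\[
Q_Tf(z)=\lan\pi(z)^*f,\,T\pi(z)^*f\ran\qquad(f\in\mvs);
\]
see \cite[Section 7]{Skr} and \cite[Subsection 3.3]{GZ}. Apply \eqref{eq-ext}
to $\pi(z)^*f$ with $u=S\pi(z)^*f$. This gives
$Q_Tf(z)=\|\V_Sf(z)\|_{L^2}^2$, so \eqref{eq-main} becomes
\[
\frac{\operatorname{tr}T}{C_v^m\|\sqrt{Q_Tg_0}\|_{L^1_v}}\,\|f\|_{M^{p,q}_m}
\le\big\|\sqrt{Q_Tf}\big\|_{L^{p,q}_m}
\le C_v^m\big\|\sqrt{Q_Tg_0}\big\|_{L^1_v}\|f\|_{M^{p,q}_m}
\]
for every $f\in M^{p,q}_m$ and all $1\le p,q\le\infty$. In
\cite[Theorem 3.8]{GZ} this estimate is obtained by approximation, for $f$ in
the closure of $L^2\cap M^{p,q}_m$ in $M^{p,q}_m$. That restriction can
therefore be dropped.

\end{document}
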